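\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm, amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\Psum}{\mathop{{\sum}'}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the mean square formula in the asymmetric many dimensional divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\footnote[0]{2020 Mathematics Subject Classification: 11N37}
\footnote[0]{Key words and phrases: Asymmetric divisor problem, Mean square, Local mean, Plancherel's theorem, Hilbert's inequality}

\begin{abstract}
Let $\Delta(\ba;x)$ be the error term in the count of the positive integer solutions of
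$n_1^{a_1}\cdots n_k^{a_k}\le x$. Using Tong's method, Cao, Tanigawa and Zhai obtained an asymptotic
formula for the mean square of $\Delta(\ba;x)$ under a mean value condition on a product of zeta functions.
We give a short proof of their theorem, with the same hypotheses and the same error term.
The local mean of $\Delta^2$ is the square of the local mean of $\Delta$ plus a variance. The first part is
essentially the square of a trigonometric series, and the second is bounded by Plancherel's theorem.
\end{abstract}

\section{Introduction and statement of the results}

Fix an integer $k\ge 2$ and positive integers $a_1\le\cdots\le a_k$, and write $\ba=(a_1,\ldots,a_k)$ and
$A=a_1+\cdots+a_k$. The asymmetric divisor function $d(\ba;n)$ counts the solutions of
$n_1^{a_1}\cdots n_k^{a_k}=n$ in positive integers, so that its generating function is
$$
\varphi(s)=\prod_{j=1}^k\zeta(a_js).
$$
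For $x>0$ put
$$
\Delta(\ba;x)=\Psum_{n\le x}d(\ba;n)-H(\ba;x).
$$
Here $H(\ba;x)$ collects the residues of $\varphi(s)x^s/s$ at the points $1/a_j$, and the dash gives
weight $1/2$ to a term with $n=x$. One may also include the residue at $s=0$ in $H$; see the remark at the end of Section 3.

The choice $\ba=(1,1)$ is Dirichlet's divisor problem. In this case Cram\'er \cite{C} found that
$$
\int_1^T\Delta^2(1,1;x)\,dx=cT^{3/2}+O(T^{5/4+\eps}).
$$
The error was lowered to $O(T\log^5T)$ by Tong \cite{Tong}, and further logarithms were saved by Preissmann \cite{P}
and by Lau and Tsang \cite{LT}. Tong also proved
$$
\int_1^T\Delta^2(1,1,1;x)\,dx=c'T^{5/3}+O(T^{14/9+\eps}).
$$
A recent account of these results is given in \cite{Z}.

For general $\ba$, Ivi\'c \cite{I2} gave upper bounds and $\Omega$-results for the mean square and conjectured
an asymptotic formula. Zhai and Cao \cite{ZC} confirmed the conjecture for $k=2$. Later Cao, Tanigawa and Zhai
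\cite{CTZ} treated all $k$ under a condition on the dual function
$$
\hat d(\ba;n)=\sum_{n_1^{a_1}\cdots n_k^{a_k}=n}n_1^{a_1-1}\cdots n_k^{a_k-1}.
$$
To state it, let
$$
\psi(s)=\sum_{n=1}^\infty\frac{\hat d(\ba;n)}{n^s}=\prod_{j=1}^k\zeta(a_js-a_j+1)\qquad(\Re s>1),
$$
and let $\sigma^*$ be the infimum of those $\sigma$ for which
\begin{equation}\label{mean}
\int_0^T|\psi(\sigma+it)|^2dt\ll T^{1+\eps}\quad\text{for every }\eps>0.
\end{equation}
In \cite{CTZ} our $A$ is written $2\alpha$, and $\psi$ carries a power of $\pi$ which has no effect on $\sigma^*$.
The purpose of this paper is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1]{CTZ}}]
Assume that $(k-2)a_k<a_1+\cdots+a_{k-1}$ and that
\begin{equation}\label{hyp}
\sigma^*<1-\frac{k-1}{2A}.
\end{equation}
Then, for every $\eps>0$,
\begin{equation}\label{main}
\int_1^T\Delta^2(\ba;x)\,dx=c(\ba)T^{1+\frac{k-1}{A}}+O\left(T^{1+\frac{k-1}{A}-\eta(\ba)+\eps}\right),
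\end{equation}
where
\begin{equation}\label{eta}
\eta(\ba)=\frac{2(1-\sigma^*)-\frac{k-1}{A}}{A\left(3-2\sigma^*-\frac1{a_k}\right)-1},\qquad
c(\ba)=\frac{\prod_{j}a_j^{1-(k-1)a_j/A}}{2\pi^2(A+k-1)}\sum_{n=1}^\infty\frac{\hat d(\ba;n)^2}{n^{2-(k-1)/A}}>0.
\end{equation}
\end{thm}

The remaining theorems of \cite{CTZ} follow from this one and from bounds for $\sigma^*$.

\begin{cor}
Assume the Lindel\"of hypothesis, and let $(k-2)a_k<a_1+\cdots+a_{k-1}$. Then \eqref{main} holds with
$\eta(\ba)=\frac{A-(k-1)a_k}{A(A-1)a_k}$.
\end{cor}

\begin{thm}
For $k=2$, formula \eqref{main} holds unconditionally with $\eta(\ba)=\frac{a_1}{A(A-1)a_2}$.
\end{thm}

\begin{thm}
Let $k=3$ and $a_3<a_1+a_2$, and put
$$
\beta=\min\left\{\frac1{2a_3},\ \frac{3}{a_1+3a_2+3a_3},\ \frac5{4A}\right\}.
$$
Then \eqref{main} holds unconditionally with $\eta(\ba)$ replaced by $\frac{2\beta-2/A}{A(1+2\beta-1/a_3)-1}$.
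\end{thm}

The proof of Theorem 1 in \cite{CTZ} rests on a Tong-type identity with seven terms, and on three estimates for oscillatory
integrals of the error term of $\hat d$. These are established in the companion paper \cite{CTZ2}, starting from full asymptotic
expansions of generalized Bessel functions.

The work closest to ours is that of Lester \cite{L}, who gave a new proof of Tong's asymptotic formulas for
$\ba=(1,\ldots,1)$. He truncates Perron's integral, evaluates the lower part by a stationary phase lemma of
Friedlander and Iwaniec \cite{FI}, and bounds the upper part in mean square by the method of Selberg \cite{S}.
This approximates $\Delta$ in mean square, but passing to $\int\Delta^2$ by Cauchy's inequality loses in the cross term.
For $\ba=(1,1,1)$, Proposition 2.1 of \cite{L} gives in this way the saving $1/24$, whereas $\eta(\ba)\ge1/9$.

Our proof has no such cross term. We normalize $\Delta$ to a function $f$, let $\mathbf E$ denote a local mean, and write
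$$
\E f^2=(\E f)^2+\text{variance}.
$$
The variance is already quadratic in the differences of $f$, so Selberg's method bounds it with the full saving.
Since $f^2\ge0$, the local mean on the left is removed by changing the interval of integration slightly.
To evaluate $\E f$ we need only the leading term of Stirling's formula, because Plancherel's theorem also disposes of the remainder.
No Bessel functions or stationary phase estimates occur.

The separate tools are known. Averaging the error term is part of Tong's method, and Vorono\"i series for local means are studied
in \cite{LLW}. The comparison of a quotient of gamma factors with a single gamma function is classical (see \cite{CN}), and Hilbert's inequality
was brought to this kind of problem by Preissmann \cite{P}. The proof of Theorem 1, given in Sections 2 and 3, uses no result
of \cite{CTZ}, \cite{CTZ2} or \cite{L}. The other statements are deduced in Section 4.

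Throughout, $\eps>0$ is small and may change from line to line, and $N$ is a fixed integer which can be taken as large as we please.
Implied constants may depend on $\ba$, $\eps$, $N$, and on the function $\rho$ and the number $\sigma$ fixed below.

\section{A Vorono\"i-type identity for the local mean of $\Delta(\ba;x)$}

Put $\kappa=(k-1)/2$ and
$$
f(u)=u^{-\kappa}\Delta(\ba;u^A),\qquad F(z)=\frac1{\kappa-z}\,\varphi\left(\frac{\kappa-z}{A}\right).
$$
The function $F$ has polynomial growth in vertical strips. Its poles are the points $\kappa-A/a_j$ and the point $\kappa$,
where the residue is $-\zeta(0)^k$. We also put
$$
B=2\pi A\prod_{j=1}^ka_j^{-a_j/A},\qquad c_0=\frac1{\pi\sqrt A}\prod_{j=1}^ka_j^{1/2-\kappa a_j/A},\qquad \omega=\frac{(k-3)\pi}4,
$$
$$
\lambda_n=Bn^{1/A},\qquad b_n=c_0\,\hat d(\ba;n)\,n^{\kappa/A-1},
$$
and
$$
G(z)=\Gamma(z)\cos\left(\frac{\pi z}2+\omega\right),\qquad L(z)=c_0B^{-z}\psi\left(1-\frac{\kappa-z}A\right).
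$$
Thus $L(z)=\sum_{n\ge1}b_n\lambda_n^{-z}$ for $\Re z>\kappa$, with absolute convergence.

\begin{lem}\label{stirling}
Let $\Re z$ be bounded and $y=\Im z$. As $|y|\to\infty$ we have
$$
F(z)=G(z)L(z)\left(1+O(|y|^{-1})\right),\qquad G(z)\ll|y|^{\Re z-1/2}.
$$
\end{lem}

\proof
By conjugation we may assume that $y=-\tau<0$. Let $s=(\kappa-z)/A$, so that $\Im s=\tau/A$. The functional equation
$\zeta(w)=\chi(w)\zeta(1-w)$ gives
$$
F(z)=\frac{\psi(1-s)}{As}\prod_{j=1}^k\chi(a_js).
$$
By Stirling's formula, $\chi(w)=(2\pi/t)^{w-1/2}e^{i(t+\pi/4)}(1+O(1/t))$ as $t=\Im w\to+\infty$ with $\Re w$ bounded
\cite[(4.12.3)]{T}. Since $As=i\tau(1+O(1/\tau))$, we get
$$
\frac1{As}\prod_{j=1}^k\chi(a_js)=c_0B^{-z}\sqrt{\frac\pi2}\;\tau^{z-1/2}e^{i(\tau+(k-2)\pi/4)}\left(1+O(\tau^{-1})\right).
$$
Stirling's formula also gives
$$
G(z)=\sqrt{\frac\pi2}\;\tau^{z-1/2}e^{i(\tau+\pi/4+\omega)}\left(1+O(\tau^{-1})\right),
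$$
and $\pi/4+\omega=(k-2)\pi/4$.
\qed

\medskip

Fix a smooth even function $\rho\ge0$, supported in $[-1,1]$, with $\int\rho=1$. For $0<h\le1/2$ and a function $g(\xi)$ we write
$$
\E g(\xi)=\int_{-1}^1g(1+hv)\rho(v)\,dv.
$$
The \emph{local mean} of $f$ is $f_h(u)=\E f(u\xi)$. We set $W_h(z)=\E\xi^{-z}$ and $\hat\rho(t)=\int\rho(v)\cos(tv)\,dv$.
Repeated integration by parts shows that, for bounded $\Re z$ and real $t$, and uniformly in $h$,
\begin{equation}\label{decay}
W_h(z)\ll(1+h|z|)^{-N},\qquad |\hat\rho(t)|+|t\hat\rho'(t)|\ll(1+|t|)^{-N}.
\end{equation}
We use Plancherel's theorem in the following form. If $\Phi$ is integrable and square integrable on the line $\Re z=c$, and
$g(u)=\frac1{2\pi i}\int_{(c)}\Phi(z)u^{-z}dz$, then
\begin{equation}\label{plancherel}
\int_0^\infty|g(u)|^2u^{2c-1}du=\frac1{2\pi}\int_{-\infty}^\infty|\Phi(c+iy)|^2dy.
\end{equation}

\begin{lem}\label{perron}
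For $\kappa-A/a_k<c<\kappa$ and $u>0$ we have
$$
f_h(u)=\frac1{2\pi i}\int_{(c)}F(z)W_h(z)u^{-z}dz.
$$
\end{lem}

\proof
For $\Re z<\kappa-A$, termwise integration gives
$$
\int_0^\infty\Big(u^{-\kappa}\sum_{n\le u^A}d(\ba;n)\Big)u^{z-1}du=F(z).
$$
Replacing the function in brackets by its local mean multiplies this transform by $W_h(z)$. The local mean is continuous and
$FW_h$ decays rapidly, so Mellin inversion applies. Move the line of integration to $\Re z=c$. The poles crossed are the points
$\kappa-A/a_j$, and together they contribute the local mean of $u^{-\kappa}H(\ba;u^A)$. Subtracting it gives the lemma.
\qed

\medskip

The next lemma takes the place of the Tong-type identity.

\begin{lem}\label{voronoi}
We have $f_h=S+r$, where
$$
S(u)=\zeta(0)^kW_h(\kappa)u^{-\kappa}+\sum_{n=1}^\infty b_n\,\hat\rho(h\lambda_nu)\cos(\lambda_nu+\omega)
$$
and
$$
\int_0^\infty r(u)^2u^{k-1}du\ll h^{2-k}\log(1/h).
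$$
\end{lem}

\proof
Move the line in Lemma \ref{perron} to $\Re z=k/2$. The pole at $z=\kappa$ gives the first term of $S$.
On the new line write $F=GL+(F-GL)$.

For $0<\Re z<1$ we have the classical formula
$$
\int_0^\infty\cos(t\xi+\omega)t^{z-1}dt=G(z)\xi^{-z},
$$
where the integral converges uniformly for $1/2\le\xi\le3/2$. As $\rho$ is even,
$\E\cos(t\xi+\omega)=\hat\rho(ht)\cos(t+\omega)$. Hence
$$
\int_0^\infty\hat\rho(ht)\cos(t+\omega)\,t^{z-1}dt=G(z)W_h(z).
$$
By \eqref{decay} and analytic continuation this holds for all $\Re z>0$. We invert it on the line $\Re z=k/2$, put $t=\lambda_nu$,
multiply by $b_n$ and sum over $n$. Since $k/2>\kappa$, everything converges absolutely, and we find that $GL$ contributes
exactly the series in $S$. Therefore
$$
r(u)=\frac1{2\pi i}\int_{(k/2)}\big(F(z)-G(z)L(z)\big)W_h(z)u^{-z}dz.
$$
On this line $F$ and $G$ are regular and $L$ is bounded, so Lemma \ref{stirling} gives $F-GL\ll(1+|y|)^{(k-3)/2}$.
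By \eqref{plancherel} and \eqref{decay},
$$
\int_0^\infty r(u)^2u^{k-1}du\ll\int_0^\infty(1+y)^{k-3}(1+hy)^{-2N}dy\ll h^{2-k}\log(1/h).
\eqno\qed
$$

\medskip

To integrate $S^2$ we need the mean value theorem of Montgomery and Vaughan with slowly varying coefficients.

\begin{lem}\label{MV}
Let $\nu_n$ be real numbers with $\delta_n=\inf_{m\ne n}|\nu_m-\nu_n|>0$, and let $J$ be an interval of finite length $|J|$.
Suppose that $g_n\in C^1(J)$ satisfy $|g_n|+|J||g_n'|\le M_n$, where $\sum M_n<\infty$. Then
$$
\int_J\Big|\sum_ng_n(u)e^{i\nu_nu}\Big|^2du=\sum_n\int_J|g_n(u)|^2du+O\Big(\sum_n\frac{M_n^2}{\delta_n}\Big).
$$
\end{lem}

\proof
By uniform convergence it is enough to consider finite sums. Put
$$
Q(x,y)=\sum_{m\ne n}\frac{x_m\overline{y_n}}{i(\nu_m-\nu_n)},\qquad \|x\|^2=\sum_n\frac{|x_n|^2}{\delta_n}.
$$
Hilbert's inequality \cite[Theorem 2]{MV} states that $|Q(x,x)|\le\frac{3\pi}2\|x\|^2$. The form $Q$ is Hermitian, so
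$|Q(x,y)|\le\frac{3\pi}2\|x\|\|y\|$. Take $x_n=g_n(u)e^{i\nu_nu}$ and $y_n=g_n'(u)e^{i\nu_nu}$. Then
$$
\sum_{m\ne n}x_m\overline{x_n}=\frac{d}{du}Q(x,x)-2\,\Re Q(y,x),
$$
and the lemma follows on integrating over $J$.
\qed

\section{Mean square of $\Delta(\ba;x)$}

Put $\gamma_0=A/(2a_k)-\kappa$. Since $A\le ka_k$, we have $\gamma_0\le1/2$.
We first record two standard facts about $\hat d$.

\begin{lem}\label{coeff}
{\rm (i)} The series $\sum_{n\ge1}b_n^2\lambda_n^{2\gamma_0-\eps}$ converges for every $\eps>0$.

{\rm (ii)} We have $\sigma^*\ge1-1/(2a_k)$.
\end{lem}

\proof
(i) If $n=n_1^{a_1}\cdots n_k^{a_k}$, then $n_1\cdots n_k\ge n^{1/a_k}$. So $\hat d(\ba;n)\le d(\ba;n)n^{1-1/a_k}$, and the divisor bound gives
$$
b_n^2\lambda_n^{2\gamma_0-\eps}\ll\hat d(\ba;n)^2n^{-2+1/a_k-\eps/A}\ll\hat d(\ba;n)n^{-1-\eps/(2A)}.
$$
The right side is summable, because the series for $\psi(s)$ converges for $\Re s>1$.

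(ii) Suppose that $\sigma<1$ satisfies \eqref{mean}. For large $X$ let $T=X^2$ and
$\alpha_n=\hat d(\ba;n)n^{-\sigma}(e^{-n/X}-e^{-2n/X})$. For $T\le t\le2T$, Mellin inversion gives
$$
\sum_n\alpha_nn^{-it}=\frac1{2\pi i}\int_{(0)}\psi(\sigma+it+w)\Gamma(w)(1-2^{-w})X^wdw+O(1),
$$
where the last term is the residue at $w=1-\sigma-it$. Square and integrate over $t$. The right side gives $O(T^{1+\eps})$,
by Cauchy's inequality and \eqref{mean}. The left side gives $\sum\alpha_n^2(T+O(n))$, by Lemma \ref{MV}. The terms with $n>X^{3/2}$
are negligible, so $\sum_{X\le n\le2X}\alpha_n^2\ll X^\eps$. But for $n=m^{a_k}$ we have $\hat d(\ba;n)\ge n^{1-1/a_k}$, and these $n$ alone
contribute $\gg X^{2-1/a_k-2\sigma}$. Hence $\sigma\ge1-1/(2a_k)$.
\qed

\medskip

Now assume \eqref{hyp}, and fix any $\sigma<1-\kappa/A$ which satisfies \eqref{mean}. Put
$$
\gamma=A(1-\sigma)-\kappa,\qquad p=A-1-2\gamma_0.
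$$
By Lemma \ref{coeff}(ii) and $A\ge k$,
\begin{equation}\label{ranges}
0<\gamma\le\gamma_0\le\tfrac12,\qquad p\ge k-2\ge0.
\end{equation}
In particular $C=\frac12\sum_{n\ge1}b_n^2$ is finite. For $U\ge2$ we choose
\begin{equation}\label{choice}
\Lambda=U^{1/(p+2\gamma)},\qquad h=\frac1{U\Lambda},\qquad\text{so that}\qquad U\Lambda^{-2\gamma}=\Lambda^p.
\end{equation}
Since $\Lambda$ is a fixed positive power of $U$, the factors $U^\eps$, $h^{-\eps}$ and $\Lambda^\eps$ are interchangeable.
Define the variance $V_h$ by
\begin{equation}\label{split}
\E f(u\xi)^2=f_h(u)^2+V_h(u).
\end{equation}
We integrate the two terms on the right over an arbitrary interval $J\subset[U/2,4U]$.

\subsection{Evaluation of $\int_Jf_h(u)^2du$}

Write $S(u)=\sum_{n\in\mathbb Z}g_n(u)e^{i\lambda_nu}$, where $\lambda_0=0$, $\lambda_{-n}=-\lambda_n$ and
$$
g_0(u)=\zeta(0)^kW_h(\kappa)u^{-\kappa},\qquad g_{\pm n}(u)=\tfrac12b_ne^{\pm i\omega}\hat\rho(h\lambda_nu)\quad(n\ge1).
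$$
On $J$ we have $h\lambda_nu\asymp\lambda_n/\Lambda$. By \eqref{decay}, Lemma \ref{MV} applies with
$$
M_0\ll1,\quad\delta_0^{-1}\ll1,\qquad M_{\pm n}\ll b_n(1+\lambda_n/\Lambda)^{-N},\quad\delta_{\pm n}^{-1}\ll\lambda_n^{A-1}.
$$
By Lemma \ref{coeff}(i), its error term is
$$
\ll1+\sum_{n\ge1}b_n^2\lambda_n^{2\gamma_0-\eps}\cdot\lambda_n^{p+\eps}(1+\lambda_n/\Lambda)^{-2N}\ll\Lambda^{p+\eps}.
$$
In the main term, $\int_Jg_0^2\,du\ll U^{1-2\kappa}\le1$. Also $\hat\rho(0)=1$, so that
$$
1-\hat\rho(h\lambda_nu)^2\ll\min(1,\lambda_n/\Lambda)\le(\lambda_n/\Lambda)^{2\gamma-\eps}.
$$
Using Lemma \ref{coeff}(i) again, we obtain
$$
\sum_{n\ne0}\int_J|g_n|^2du=C|J|+O(U\Lambda^{-2\gamma+\eps}).
$$
In view of \eqref{choice}, these estimates give $\int_JS^2du=C|J|+O(\Lambda^{p+\eps})\ll U\Lambda^\eps$.
Next, Lemma \ref{voronoi} and \eqref{ranges} give
$$
\int_Jr^2du\ll U^{1-k}(U\Lambda)^{k-2+\eps}\ll U^{-1}\Lambda^{p+\eps}.
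$$
Thus $\int_J|Sr|\,du\ll\Lambda^{p/2+\eps}$ by Cauchy's inequality, and therefore
\begin{equation}\label{first}
\int_Jf_h(u)^2du=C|J|+O(\Lambda^{p+\eps}).
\end{equation}

\subsection{Evaluation of $\int_JV_h(u)\,du$}

A variance is non-negative and does not exceed the mean square deviation from any given number. Hence
\begin{equation}\label{var}
0\le V_h(u)\le\E\big(f(u\xi)-f(u)\big)^2.
\end{equation}
We work on the line $z=-\gamma+iy$. By \eqref{ranges} it lies in the strip of Lemma \ref{perron}, where $F$ is regular.
Lemma \ref{stirling} gives $F(z)\ll|y|^{-1/2-\gamma}|\psi(\sigma+iy/A)|$ for large $|y|$. By \eqref{mean} and a dyadic decomposition,
\begin{equation}\label{sobolev}
\int_{-\infty}^\infty|F(z)|^2|z|^{2\gamma-\eps}dy<\infty.
\end{equation}
Fix $\xi$ with $|\xi-1|\le h$. For any $0<\ell\le1/2$, Lemma \ref{perron} gives
$$
f_\ell(u\xi)-f_\ell(u)=\frac1{2\pi i}\int_{(-\gamma)}F(z)W_\ell(z)(\xi^{-z}-1)u^{-z}dz.
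$$
Here $W_\ell(z)\ll1$ and $|\xi^{-z}-1|^2\ll\min(1,h|z|)^2\le(h|z|)^{2\gamma-\eps}$. Apply \eqref{plancherel} and \eqref{sobolev},
and let $\ell\to0$. Since $f_\ell\to f$ at every point of continuity of $f$, Fatou's lemma yields
$$
\int_0^\infty\big(f(u\xi)-f(u)\big)^2u^{-2\gamma-1}du\ll h^{2\gamma-\eps},
$$
uniformly in $\xi$. With \eqref{var} and \eqref{choice} this gives
\begin{equation}\label{second}
\int_JV_h(u)\,du\ll U^{1+2\gamma}h^{2\gamma-\eps}=U\Lambda^{-2\gamma}h^{-\eps}\ll\Lambda^{p+\eps}.
\end{equation}

\subsection{Proof of Theorem 1}

By \eqref{split}, \eqref{first} and \eqref{second}, every interval $J\subset[U/2,4U]$ satisfies
\begin{equation}\label{smoothed}
\E\int_Jf(u\xi)^2du=C|J|+O(\Lambda^{p+\eps}).
\end{equation}
Let $U\le Y\le2U$ and $J^\pm=[U/(1\pm h),\,Y/(1\mp h)]$, where $J^-$ may be empty. For $|\xi-1|\le h$ we have
$J^-\subset[U/\xi,Y/\xi]\subset J^+\subset[U/2,4U]$. As $f^2\ge0$, it follows that
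$$
(1-h)\int_{J^-}f(u\xi)^2du\le\int_U^Yf(u)^2du\le(1+h)\int_{J^+}f(u\xi)^2du.
$$
Apply $\mathbf E$ and use \eqref{smoothed}. Since $|J^\pm|=Y-U+O(hU)$ and $hU\le1$, we obtain
$$
\int_U^Yf(u)^2du=C(Y-U)+O(\Lambda^{p+\eps}).
$$
Now $\Lambda^p=U^{1-\theta}$, where
\begin{equation}\label{theta}
\theta=\frac{2\gamma}{p+2\gamma}=\frac{2A(1-\sigma)-(k-1)}{A(3-2\sigma-1/a_k)-1}\le1.
\end{equation}
Summing over dyadic intervals, we get $\int_1^Yf(u)^2du=CY+O(Y^{1-\theta+\eps})$ for all $Y\ge1$.
Finally, the substitution $x=u^A$ and an integration by parts give
\begin{align*}
\int_1^T\Delta^2(\ba;x)\,dx&=A\int_1^{T^{1/A}}f(u)^2u^{A+k-2}du\\
&=\frac{AC}{A+k-1}\,T^{1+\frac{k-1}A}+O\left(T^{1+\frac{k-1}A-\frac\theta A+\eps}\right).
\end{align*}
The constant $AC/(A+k-1)$ equals $c(\ba)$. We may take $\sigma$ as close to $\sigma^*$ as we wish, and then $\theta/A$ is
as close to $\eta(\ba)$ as we wish. This proves Theorem 1.
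\qed

\begin{rem}
Suppose that the residue at $s=0$ is included in $H(\ba;x)$. Then $f$ becomes $f-\zeta(0)^ku^{-\kappa}$.
The first term of $S$ disappears, and $f(u\xi)-f(u)$ changes by $O(h)$ on $J$. So \eqref{first} and \eqref{second} still hold,
and with them Theorem 1.
\end{rem}

\section{Proof of the Corollary and of Theorems 2 and 3}

These deductions are those of \cite{CTZ}, in condensed form. At $\sigma=1-1/(2a_k)$, every factor of $\psi(\sigma+it)$
is a value of $\zeta$ on a line with real part in $[1/2,1)$. Hence \eqref{mean} holds at this point under the Lindel\"of hypothesis.
For $k=2$ it holds unconditionally, by Cauchy's inequality and the fourth moment of $\zeta$. In both cases
Lemma \ref{coeff}(ii) gives $\sigma^*=1-1/(2a_k)$, and \eqref{hyp} reduces to $(k-2)a_k<a_1+\cdots+a_{k-1}$.
The Corollary and Theorem 2 follow.

For Theorem 3 we use the estimate
$$
\int_1^T|\zeta(1-x+it)|^{1/\mu(x)}dt\ll T^{1+\eps},\qquad\mu(x)=\max\left(\frac x3,\,x-\frac14\right),\quad0<x\le\frac12,
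$$
which is a weak form of \cite[Theorem 8.4]{I1} together with the fourth moment. Put $x_j=a_j\beta\le1/2$ and
$\Sigma=\mu(x_1)+\mu(x_2)+\mu(x_3)$. The two branches of $\mu$ meet at $x=3/8$, so that
$$
\Sigma\le\begin{cases}
A\beta-\frac34&\text{if }x_1\ge\frac38,\\[2pt]
\frac13(a_1+3a_2+3a_3)\beta-\frac12&\text{if }x_1<\frac38\le x_2,\\[2pt]
\frac18+\frac18+\frac14&\text{if }x_2<\frac38.
\end{cases}
$$
In each case $\Sigma\le1/2$, and H\"older's inequality shows that $\sigma=1-\beta$ satisfies \eqref{mean}.
The condition $a_3<a_1+a_2$ ensures that $\beta>1/A$, so \eqref{hyp} holds. By the first expression in \eqref{theta},
the exponent $\eta(\ba)$ is a non-increasing function of $\sigma^*$. Theorem 3 now follows from Theorem 1.
\qed

\end{document}
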